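\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem*{main}{Main Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\bC}{\mathbf C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Formal classification of wildly ramified power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
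In characteristic zero, a power series tangent to the identity has a three-term normal form, and it is determined up to formal conjugacy by its multiplicity and its residue fixed point index. We prove counterparts of both facts over an algebraically closed field of characteristic $p$. For $p\ge5$ and every multiplicity, we give an explicit and unique normal form for a generic series. It is lacunary, and it also classifies the jets of every order. For every $p$ and every series whose lower ramification numbers are $O(p^n)$, we show that the residue fixed point indices of the cycles of a lift to characteristic zero converge after a Frobenius twist. The limit, together with the limiting field of the cycles, is a complete conjugacy invariant.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. A series $f\in z+z^2k[[z]]$ is called \emph{wildly ramified}, and these series form the \emph{Nottingham group} $\cN$. The \emph{depth} of $f$ is $\ord(f(z)-z)-1$, one less than its multiplicity. The \emph{lower ramification number} $i_n=i_n(f)$ is the depth of the iterate $f^{p^n}$. We call $f$ and $h\circ f\circ h^{-1}$ \emph{conjugate} when $h(0)=0$ and $h'(0)\ne0$, and \emph{strictly conjugate} when $h\in\cN$.

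Over $\mathbb C$, a series of depth $q$ is formally conjugate to $z+z^{q+1}+cz^{2q+1}$, where $c$ is the residue fixed point index $\ind(f)=\Res_0 dz/(z-f(z))$. In characteristic $p$, Nordqvist and Rivera-Letelier \cite[Proposition 2]{NR19} obtained this form modulo $z^{2q+p+1}$ when $q<p$. For $q>p$, Nordqvist \cite{Nor19} found further invariants of residue type and showed that they govern the lower ramification numbers. He concluded that a formal classification needs at least three parameters. This leaves two questions: what is the normal form, and what replaces the residue fixed point index as a complete invariant?

Series of finite order were treated by Klopsch \cite{Klo00} and Lubin \cite{Lub11}, and superattracting germs by Ruggiero \cite{Rug15}. For wildly ramified series of infinite order, the strongest earlier result is due to Wintenberger \cite{Win80,Win04}. It says that the field of norms matches their conjugacy classes with $\Z_p$-extensions of local fields equipped with a generator of the Galois group. This correspondence does not say which coefficients of $f$ can be removed, or when two jets are conjugate. Its relation to the fields generated by periodic points was studied by Laubie, Movahhedi and Salinier \cite{LMS02} and by Keating \cite{Kea06}. Over a tamely ramified extension of $\Q_p$, Keating showed that a truncation of $f$ determines an explicit finite part of the extension.

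We answer the first question for generic series of every multiplicity when $p\geq 5$. We answer the second for every $p$ and all series with $i_n=O(p^n)$. The statements are given in the next section.

\section{Main results}

\subsection{Normal forms}
Let $p$ be odd, and let $f\in\cN$ have $i_1$ finite. Put
\[q=i_0,\qquad \ell=i_1-pq,\qquad e=(i_1-q)/p .\]
By \cite{Sen69}, we have $\ell\ge0$ and $\ell\equiv q\pmod p$, so $e$ is a positive integer. If $\ell\le q$, then
\begin{equation}\label{eq:ij}
i_j=qp^j+\ell(1+p+\dots+p^{j-1})\qquad(j\ge0).
\end{equation}
This is due to Sen when $p\mid q$, in which case $\ell=0$, and to Laubie and Sa\"ine \cite[Corollary 1]{LS98} otherwise. The range $\ell\le q$ contains the generic, the subgeneric and the $q$-ramified series of \cite{Nor19,NR19}.

\begin{mydef}
The series $f$ is \emph{regular of type $(q,\ell)$} if $\ell\le q$ and one of the following holds:
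\begin{enumerate}
\item $p\nmid e$;
\item $p\mid e$, $p\ge5$, and the coefficient of $z^{p(e+1)}$ in $(f^p(z)-z)/(f(z)-z)$ is nonzero.
\end{enumerate}
We put $d=0$ in the first case and $d=1$ in the second.
\end{mydef}

Let $v_p$ be the $p$-adic valuation. For $n\ge1$, put $v(n)=v_p((p-1)n+\ell)$, and let $j(n)$ be the least $j\ge1$ with $n+d\le i_{j-1}$. Define
\begin{equation}\label{eq:m}
m(n)=\begin{cases}
n+i_{v(n)}&\text{if }v(n)<j(n),\\
pn+\ell+i_{j(n)-1}+dp^{j(n)}&\text{if }v(n)\ge j(n).
\end{cases}
\end{equation}
The \emph{resonant set} $R=R(q,\ell)$ consists of the integers $m\ge q$ that are not of the form $m(n)$.

\begin{thm}\label{thm:nf}
Let $p$ be odd.
\begin{enumerate}
\item Every regular series of type $(q,\ell)$ is strictly conjugate to exactly one series of the form
\[z\Big(1+\sum_{m\in R(q,\ell)}c_mz^m\Big).\]
\item For every $N$, two regular series of type $(q,\ell)$ are strictly conjugate modulo $z^{N+2}$ if and only if they have the same $c_m$ for all $m\le N$.
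\item If $p\ge5$, then for every $q\ge1$ the regular series contain a nonempty Zariski open subset of the series of depth $q$. The same holds for $p=3$ when $3\nmid q-\lfloor q/3\rfloor$.
\end{enumerate}
\end{thm}

Under arbitrary conjugation, the normal form is therefore unique up to the substitutions $c_m\mapsto t^mc_m$ with $t\in k^\times$. The first line of \eqref{eq:m} comes from the linearized conjugacy equation. The second comes from a Frobenius term, which can precede the linear one when the multiplicity is large. The proof does not use the field of norms, beyond what enters \eqref{eq:ij}.

\subsection{A $p$-adic residue fixed point index}
Now let $p$ be any prime. We say that $f\in\cN$ is of \emph{finite type} if $i_n(f)=O(p^n)$. By \cite{Sen69,LS98}, this holds whenever $p\mid i_0$ or $i_1<(p^2-p+1)i_0$.

Let $W$ be the ring of Witt vectors of $k$, with Frobenius $\sigma$. Put $K_0=W[1/p]$, and let $\bC$ be a completed algebraic closure of $K_0$. A \emph{lift} of $f$ is a series $F\in z+z^2W[[z]]$ that reduces to $f$. For a cycle $Z$ of period $p^n$ and multiplier $\lambda\ne1$, put
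\[\pi(Z)=\prod_{x\in Z}x,\qquad \ind(Z)=\frac{p^n}{1-\lambda}.\]
Thus $\ind(Z)$ is the sum of the residue fixed point indices of the $p^n$th iterate at the points of $Z$.

\begin{thm}\label{thm:res}
Let $f$ be of finite type, and let $F$ be any lift of $f$.
\begin{enumerate}
\item There is $e\ge1$ such that, for large $n$, the series $F^{\sigma^{-n}}$ has exactly $e$ cycles of minimal period $p^n$ in the open unit disk of $\bC$. None has multiplier $1$.
\item One can choose such cycles $Z_n$ so that the limits
\[\pi=\lim_{n\to\infty}\pi(Z_n),\qquad \rho=\lim_{n\to\infty}\ind(Z_n)\]
exist. For any such choice, $K=K_0(\pi)$ has degree $e$ over $K_0$ and $\rho\in K^\times$. Up to $K_0$-isomorphism, the pair $(K,\rho)$ depends only on $f$.
\item Two series of finite type are conjugate if and only if their pairs $(K,\rho)$ are $K_0$-isomorphic.
\end{enumerate}
\end{thm}

For a regular series, $e$ is the integer defined above. When $p\nmid e$, the field $K_0$ has only one extension of degree $e$. In that case the conjugacy class is determined by $e$ and the single number $\rho$, taken up to Galois conjugacy, much as in characteristic zero.

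The new content of Theorem~\ref{thm:res} is the existence of the limits, their independence of the lift, and the identification of $-\rho$ with the Hodge--Tate--Sen weight of Wintenberger's extension. Part (3) then follows from theorems of Wintenberger and Tate. We do not treat series that are not of finite type, and we give normal forms only for regular series.

\subsection{Organization of the paper}
Consequences of the theorems are stated in \S\ref{sec:apps}. In \S\ref{sec:form} we attach an invariant logarithmic form to a regular series. In \S\ref{sec:comm} we use it to compute the depths of commutators and to prove Theorem~\ref{thm:nf}. Theorem~\ref{thm:res} is proved in \S\ref{sec:res}, which is independent of \S\S\ref{sec:form}--\ref{sec:comm}.

\section{Applications}\label{sec:apps}

In multiplicity two, Theorem~\ref{thm:nf} reads as follows.

\begin{corr}\label{c:two}
Let $p$ be odd, and let $f$ have multiplicity $2$ and $\ind(f)\ne1$. Then $f$ is conjugate to exactly one series
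\[z+z^2+\sum_{j\ge0}a_jz^{2(1+p+\dots+p^j)+1}.\]
Here $a_0=\ind(f)$, and $a_1,a_2,\dots$ can take arbitrary values.
\end{corr}

The next corollary gives the number of moduli of jets. It should be compared with the lower bound of three in \cite[Corollary 1]{Nor19}.

\begin{corr}\label{c:moduli}
For regular series of type $(q,\ell)$, the set $R$ is, apart from finitely many elements, a disjoint union of $e$ sequences of the form $\big(yp^j-\frac{2\ell}{p-1}\big)_{j\ge2}$. All but finitely many of the $c_m$ can be prescribed freely. Hence the jets of order $N$ have $e\log_pN+O(1)$ moduli. Moreover, the centralizer of a regular series $f$ in $\cN$ is the closure of the group generated by $f$.
\end{corr}

Over $\overline\F_p$ we can also describe the range of the invariant in Theorem~\ref{thm:res}.

\begin{corr}\label{c:range}
Let $k=\overline\F_p$. Then $f\mapsto(K,\rho\,p^{\Z})$ is a bijection from the conjugacy classes of finite type onto the isomorphism classes of pairs formed by a finite extension $K$ of $K_0$ and an element of $K^\times/p^{\Z}$.
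\end{corr}

The first two corollaries are proved in \S\ref{sec:proofnf}, and the third in \S\ref{sec:proofres}.

\section{An invariant logarithmic form}\label{sec:form}

In this section and the next, $p$ is odd and $f$ is regular of type $(q,\ell)$. Put
\[r=\frac{\ell}{p-1},\qquad \eps=\frac e{p-1},\qquad \delta=\eps+d .\]
The definitions and \eqref{eq:ij} give
\begin{equation}\label{eq:num}
i_j=p^{j+1}\eps-r,\quad \eps-r\in\Z_{\ge0},\quad q\ge(p-1)\eps,\quad \delta\le(p-2)\eps,\quad v_p(\delta)=0 .
\end{equation}

\subsection{Notation and Sen's basis}
Let $Y=k((z^{1/(p-1)}))$, with $\ord z=1$. We say that $p^J$ divides an exponent $\beta$ if $v_p(\beta)\geq J$. For forms we put $\ord(x\,dz/z)=\ord x$. In this section and the next, $O(t)$ in a formula for a series or a form denotes a term of order at least $t$.

The group $\cN$ acts on $Y$ by substitution. On functions and on forms, the operator $\Delta=f^*-1$ raises orders by at least $q$. The Cartier operator is
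\[\cC\Big(\sum c_\beta z^\beta\frac{dz}z\Big)=\sum_{p\mid\beta}c_\beta^{1/p}z^{\beta/p}\frac{dz}z .\]
It commutes with substitutions, kills exact forms, fixes logarithmic forms, and satisfies $\cC(x^p\eta)=x\,\cC\eta$.

Let $E$ be the Artin--Hasse exponential, and define $\oplus$ by $E(x\oplus y)=E(x)E(y)$. Every term of this group law has degree congruent to $1$ modulo $p-1$, so
\[M=\{x\in z^rk((z)):\ord x>0\}\]
is a group under $\oplus$. Multiplication by $p$ in $M$ is $x\mapsto x^p$, and
\begin{equation}\label{eq:law}
x\ominus y=(x-y)\big(1+\text{terms of degree at least $p-1$ in $x,y$}\big).
\end{equation}
The map $\partial x=(x\circ f)\ominus x$ is an endomorphism of $M$, and $\partial x$ has the same leading term as $\Delta x$.

The following construction is Sen's \cite{Sen69}. For $\beta\ne0$ put $\tau(\beta)=\beta+p^{v_p(\beta)+1}\eps$. This map preserves $v_p$, so it is injective.

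\begin{lemma}\label{l:sen}
For each nonzero exponent $\beta$ there is $x_\beta\in z^\beta(1+zk[[z]])$ with
\[\ord\Delta x_\beta=\beta+i_{v_p(\beta)}=\tau(\beta)-r.\]
If $x\in Y$ has order $\beta\ne0$, then $\ord\Delta x\le\beta+i_{v_p(\beta)}$. Every $x\in M$ is uniquely of the form $\bigoplus_\beta c_\beta x_\beta$, and then $\ord\partial x+r=\min\{\tau(\beta):c_\beta\ne0\}$.
\end{lemma}

\begin{proof}
With $j=v_p(\beta)$, take $x_\beta=\big(\prod_{0\le a<p^j}f^a(z)\big)^{\beta/p^j}$. Then $(x_\beta\circ f)/x_\beta=(f^{p^j}(z)/z)^{\beta/p^j}$, which gives the first claim. For the others, expand $x$ in the $x_\beta$, with $x_0=1$, and use that $\tau$ is injective.
\end{proof}

In particular, the only $f$-invariant elements of $Y$ are the constants.

\subsection{The form and its cocycle}

\begin{lemma}\label{l:form}
There is an $f$-invariant form $\omega=\dlog G$ of order $r$. If $r>0$, one can take $G=E(g)$ with $g\in M$ of order $r$. If $r=0$, one can take $G=zE(g)$ with $g\in M$.
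\end{lemma}

\begin{proof}
Put $\Psi_j=f^{p^j}(z)-z$. Let $\omega_j$ be the multiple of $z^{p^{j+1}\eps}dz/\Psi_j$ with leading coefficient $1$. It has order $r$. From $\Psi_j\circ f=f(z+\Psi_j)-f(z)$ we get $f^*\omega_j/\omega_j=1+O(i_j)$. Hence $x=\omega_{j+1}/\omega_j-1$ has positive order and $\ord\Delta x\ge i_j$. By Lemma~\ref{l:sen}, the order of $x$ tends to infinity with $j$. So the $\omega_j$ converge to an invariant form $\omega\in z^rk[[z]]\,dz/z$ of order $r$.

Let $\xi_j$ and $\xi$ be the derivations dual to $\omega_j$ and $\omega$. The operators $(f^{p^j})^*-1$ and $\Psi_j\,d/dz$ raise orders by at least $i_j$, and their difference raises orders by at least $2i_j$. Therefore
\[(\Psi_j\,d/dz)^p(z)=\Psi_{j+1}+O((p+1)i_j+1).\]
For $j\ge1$ we have $i_{j+1}=pi_j+\ell<(p+1)i_j$. Since $z^{p^{j+1}\eps}$ is a $p$th power, it follows that $\ord\xi_j^p(z)=1-r$. Passing to the limit gives $\xi^p\ne0$.

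The derivation $\xi^p$ is invariant, so it is a constant multiple of $\xi$. After rescaling $\omega$ we have $\xi^p=\xi$. Cartier's formula $(\cC\omega)(\xi)^p=\omega(\xi^p)-\xi^{p-1}(\omega(\xi))$ now gives $\cC\omega=\omega$.

If a form fixed by $\cC$ has order $\beta>0$, then $p\nmid\beta$. Its leading term can then be removed by subtracting some $\dlog E(cz^\beta)$. For $r>0$, repeating this produces $g$. For $r=0$, the residue of $\omega$ lies in $\F_p^\times$. We rescale it to $1$ and apply the same argument to $\omega-dz/z$.
\end{proof}

For $h\in\cN$, define $b(h)\in M$ by $E(b(h))=(G\circ h)/G$. Then
\begin{equation}\label{eq:cocycle}
b(h_1\circ h_2)=(b(h_1)\circ h_2)\oplus b(h_2).
\end{equation}
If $h$ has depth $n$, a first order expansion gives
\begin{equation}\label{eq:b}
b(h)=(h(z)-z)\,\frac{\omega}{dz}\,(1+O(n)),\qquad\text{so that}\quad \ord b(h)=n+r .
\end{equation}
By successive approximation, $b$ maps $\cN$ bijectively onto $\{x\in M:\ord x>r\}$.

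Since $\omega$ is invariant, $\dlog E(b(f))=0$. Hence
\[b(f)=u^p\qquad\text{for some $u\in M$ of order $\eps$.}\]
Put $\alpha=\dlog E(u)$.

\begin{lemma}\label{l:delta}
The form $\alpha$ has order $\delta$.
\end{lemma}

\begin{proof}
The forms $\alpha$ and $du$ have the same order, which settles the case $p\nmid e$. Suppose $p\mid e$, so that $q>p$. By \eqref{eq:cocycle} we have $b(f^p)=U^p$, where $U$ is the image of $u$ under the endomorphism
\[\sum_{a<p}(1+\partial)^a=p+p\,\partial(\cdots)+\partial^{p-1}\]
of $M$. Since $(p-1)(q-\eps)\ge2$, we get $U=u^p(1+O(2))$. Then \eqref{eq:b} gives
\begin{equation}\label{eq:ratio}
\frac{f^p(z)-z}{f(z)-z}=u^{p(p-1)}(1+O(p+1)).
\end{equation}
So regularity says that the coefficient of $z^{\eps+1}$ in $u$ is nonzero. As $p\mid\eps$, the form $du$ has order $\eps+1$.
\end{proof}

\begin{lemma}\label{l:taylor}
Let $h\in\cN$ have depth $n$, and put $b=b(h)$. There are $a_s\in Y$ with $\ord a_s\ge\delta-(s-1)r$ such that
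\[\big((u\circ h)\ominus u\big)\,\omega=b\,\alpha+\sum_{s=2}^{p-1}b^s\,da_s+O(pn+\eps+r).\]
\end{lemma}

\begin{proof}
Consider the operator $T=\sum_{s<p}b^s\xi^s/s!$. Its $s$th term raises orders by at least $sn$. By Leibniz's rule, $T$ is multiplicative up to relative order $pn$. Thus $Tx=x\circ h_1+O(\ord x+pn)$ for all $x\in Y$, where $h_1=Tz$.

Apply this to $x=G-G(0)$. Since $\xi G=G$, we have $TG=G\sum_{s<p}b^s/s!$, and so $(G\circ h_1)/(G\circ h)=1+O(pn+r)$. By \eqref{eq:cocycle} and \eqref{eq:b}, this gives $h_1=h\cdot(1+O(pn))$. We may therefore replace $h_1$ by $h$.

Now take $x=E(u)-1$. Taylor's formula for the logarithm is valid in degrees below $p$, and it gives
\[(u\circ h)\ominus u=\sum_{s=1}^{p-1}\frac{b^s}{s!}\,\xi^{s-1}(\alpha/\omega)+O(pn+\eps).\]
Multiply by $\omega$ and put $a_s=\xi^{s-2}(\alpha/\omega)/s!$.
\end{proof}

\section{Commutators and normal forms}\label{sec:comm}

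For $h\in\cN$ put $D(h)=\ord(h\circ f-f\circ h)-1$. This is the depth of the commutator of $h$ and $f$. Series of depth at least $m$ are central modulo those of depth at least $m+1$. Hence the $h$ with $D(h)\ge m$ form a subgroup, on which the coefficient of $z^{m+1}$ in $h\circ f-f\circ h$ is additive. In particular,
\begin{equation}\label{eq:min}
D(h_1\circ h_2)=\min\{D(h_1),D(h_2)\}\quad\text{if }D(h_1)\ne D(h_2).
\end{equation}

\begin{main}
The map $n\mapsto m(n)$ is injective. For each $n\ge1$ there is a nonzero additive polynomial $P_n$ with the following properties.
\begin{enumerate}
\item For every $c\in k$ there is $h=z+cz^{n+1}+\cdots$ such that
\[h\circ f-f\circ h\equiv P_n(c)\,z^{m(n)+1}\pmod{z^{m(n)+2}}.\]
\item If $n=i_j$, the roots of $P_n$ are the coefficients of $z^{n+1}$ in the iterates $f^{ap^j}$ with $0\le a<p$. If $n$ is not a lower ramification number, the only root is $0$.
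\end{enumerate}
\end{main}

The proof is given in \S\ref{sec:mainproof}, after some preparation. For $y\in M$, let $o(y)=\ord(y\omega)=\ord y+r$, and let $[y]_t$ be the coefficient of $z^t\,dz/z$ in $y\omega$. By \eqref{eq:cocycle},
\begin{equation}\label{eq:kappa}
\kappa(h):=b(h\circ f)\ominus b(f\circ h)=\partial b(h)\ominus\big((u\circ h)\ominus u\big)^p .
\end{equation}
By \eqref{eq:b} we have $o(\kappa(h))=D(h)+2r$, and the leading coefficients of $\kappa(h)$ and $h\circ f-f\circ h$ differ by a fixed nonzero factor.

We index depths by $\beta=n+r$, and write $j(\beta)$ for $j(n)$. Thus $j(\beta)$ is the least $j\ge1$ with $\beta\le p^j\eps$ if $d=0$, or with $\beta<p^j\eps$ if $d=1$. Call $\beta$ \emph{linear} if $v_p(\beta)<j(\beta)$. Then $\mu(\beta):=m(n)+2r$ is given by
\[\mu(\beta)=\tau(\beta)\ \text{ if $\beta$ is linear},\qquad \mu(\beta)=p\beta+p^{j(\beta)}\delta\ \text{ otherwise.}\]

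\begin{lemma}\label{l:mu}
\begin{enumerate}
\item We have $\mu(\beta)\le\tau(\beta)$. For nonlinear $\beta$, equality holds exactly when $d=0$ and $\beta=p^{j(\beta)}\eps$.
\item The map $\mu$ is injective.
\item If $\beta'>\beta$ and $\tau(\beta')\le\mu(\beta)$, then $\tau(\beta')=\mu(\beta')<\mu(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ be nonlinear and put $j=j(\beta)$. Then $\beta/p^j\in\eps+\Z$, so $\beta\le p^j(\eps-d)$. It follows that
\begin{equation}\label{eq:mubound}
\mu(\beta)\le\beta+p^{j(\beta)+1}\eps ,
\end{equation}
with equality exactly when $d=0$ and $\beta=p^j\eps$. This proves (1). Note that \eqref{eq:mubound} also holds for linear $\beta$.

We have $v_p(\mu(\beta))=\min\{v_p(\beta),j(\beta)\}$. Fix a value $j$ of this number. Then $\mu$ is injective on the linear indices and on the nonlinear ones. If $\beta$ is nonlinear and $\beta'$ is linear, then $j(\beta)=j<j(\beta')$. So $\beta<\beta'$, and $\mu(\beta)<\mu(\beta')$ by \eqref{eq:mubound}. This proves (2).

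In (3), a nonlinear $\beta'$ would satisfy $v_p(\beta')\ge j(\beta')\ge j(\beta)$, and then $\tau(\beta')>\mu(\beta)$ by \eqref{eq:mubound}. So $\beta'$ is linear, and (2) applies.
\end{proof}

\subsection{Reduction modulo $\partial M$}
Let $y\in M$, $t=o(y)$ and $i=v_p(t)$. Suppose that $\beta'=t-p^{i+1}\eps$ is positive. Then $\tau(\beta')=t$, so there is a unique $x=c'x_{\beta'}$ with $o(y\ominus\partial x)>t$. The constant $c'$ is a fixed multiple of $[y]_t$. We call $y\mapsto y\ominus\partial x$ the \emph{step at $t$}, and $i$ its \emph{level}.

By \eqref{eq:law} we have $y\ominus\partial x=y-\Delta x+y_1$, where $o(y_1)\ge t+(p-1)\beta'$ and $[y_1]_{t+(p-1)\beta'}$ is a fixed multiple of $c'^p$. Since $\omega$ is invariant, the form $\cC^J(\Delta x\cdot\omega)=\Delta\cC^J(x\omega)$ has order at least $(\beta'+r)/p^J+q$. Consequently, the step leaves $[y]_{t'}$ unchanged whenever
\begin{equation}\label{eq:step}
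p^J\mid t'\quad\text{and}\quad t'<\min\{\,t+(p-1)\beta',\ \beta'+r+p^Jq\,\}.
\end{equation}
The operators $\cC^J$ play a role here similar to that of Tate's normalized traces \cite{Tat67}.

\begin{lemma}\label{l:key}
Let $h\in\cN$ and $b=b(h)=cz^\beta+\cdots$, with $c\ne0$ and $\ord\partial b\ge p\beta$. Let $0\le J\le\min\{v_p(\beta),j(\beta)-1\}$, and put $t_J=\beta+p^J\delta$. Start from $y_0=(u\circ h)\ominus u$, and perform steps as long as $o(y)<t_J$.

Then all these steps are defined, have level less than $J$, and have $\beta'>\beta/p$. The resulting $y$ satisfies
\[[y]_{t_J}=Ac+A'c^p,\]
where $A\ne0$ and $A'$ depend only on $f$, $\beta$ and $J$. Moreover, $A'=0$ unless $J\ge1$ and $\beta=p^J\eps$.
\end{lemma}

\begin{proof}
For $J=0$ this follows from Lemmas~\ref{l:delta} and~\ref{l:taylor}, and there are no steps. Let $J\ge1$, and assume the lemma for smaller values. We have $\beta\ge p^J\eps$, with strict inequality if $d=0$.

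Write $b=b_1^{p^J}+b_2$, where no exponent of $b_2$ is divisible by $p^J$. By the hypothesis and \eqref{eq:num}, both $\Delta b$ and $\Delta(b_1^{p^J})$ have order at least $\beta+(p-1)p^J\eps$. Lemma~\ref{l:sen} then gives
\[\ord b_2\ge\beta+(p-1)p^J\eps-i_{J-1}\ge\beta+(p-2)p^J\eps\ge t_J .\]
So replacing $b$ by $b_1^{p^J}$ in Lemma~\ref{l:taylor} changes only terms of order greater than $t_J$. The remainder in that lemma has order at least $\beta+(p-1)n+\eps$, which exceeds $t_J$ because $n\ge(p^J-1)\eps$. As $\cC$ kills exact forms and fixes $\alpha$, we obtain
\[\cC^J(y_0\omega)=b_1\alpha+\text{terms of higher order}.\]
Thus $[y_0]_{t'}=0$ for all $t'<t_J$ divisible by $p^J$, and $[y_0]_{t_J}=Ac$ with $A\ne0$.

Suppose that this vanishing holds for the current $y$, and that $t=o(y)<t_J$. Then $i=v_p(t)<J$. By the lemma for $i$ we have $t\ge t_i$, so
\[\beta'\ge\beta-p^i(p\eps-\delta)\ge\beta-p^{J-1}(p\eps-\delta)>\beta/p .\]
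In particular the step is defined. Using \eqref{eq:num} again,
\begin{align*}
\beta'+r+p^Jq&>\beta-p^J\eps+(p-1)p^J\eps\ge t_J,\\
t+(p-1)\beta'&\ge p\beta-p^{i+1}((p-1)\eps-\delta)\ge t_J+(p-1)(\beta-p^J\eps).
\end{align*}
By \eqref{eq:step}, the vanishing persists. The coefficient $[y]_{t_J}$ can change only if $\beta=p^J\eps$, $i=J-1$ and $t=t_{J-1}$. In that case $[y]_t$ is a fixed multiple of $c$, by the lemma for $J-1$. The change is therefore a fixed multiple of $c^p$.
\end{proof}

\begin{lemma}\label{l:kappa}
Let $h$ be as in Lemma~\ref{l:key}. Then $\kappa(h)=\partial b'\ominus y'$, where $b'\in M$ has the same leading term as $b$ and $o(y')\ge\mu(\beta)$. If $\beta$ is linear, then $[y']_{\mu(\beta)}=0$. Otherwise $[y']_{\mu(\beta)}=(Ac+A'c^p)^p$, where $A$ and $A'$ are the constants for $J=j(\beta)-1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:key} with $J=\min\{v_p(\beta),j(\beta)-1\}$. It gives $(u\circ h)\ominus u=y\oplus\partial w$ with $\ord w^p>\beta$. By \eqref{eq:kappa},
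\[\kappa(h)=\partial(b\ominus w^p)\ominus y^p,\qquad o(y^p)\ge pt_J-\ell .\]
Recall that $(p-1)\beta>\ell$. If $\beta$ is linear, then $pt_J-\ell>\tau(\beta)$, and we take $y'=y^p$.

Otherwise put $j=J+1$ and $\mu=\mu(\beta)=pt_J$. Since $\cC^j(y^p\omega)=\cC^J(y\omega)$, we have $[y^p]_{t'}=0$ for all $t'<\mu$ divisible by $p^j$, and $[y^p]_\mu=(Ac+A'c^p)^p$. Perform steps on $y^p$ as long as $t<\mu$. While the vanishing holds, each step has level less than $j$, so
\[\beta'\ge\mu-\ell-p^j\eps\ge p\beta-\ell>\beta.\]
Hence $t+(p-1)\beta'>\mu$, and
\[\beta'+r+p^jq\ge\mu+(p-2)(p^j\eps-r)>\mu .\]
By \eqref{eq:step}, the coefficients at multiples of $p^j$ up to $\mu$ never change. The result of the steps is the required $y'$.
\end{proof}

\subsection{Proof of the Main Lemma}\label{sec:mainproof}
Injectivity is Lemma~\ref{l:mu}(2). For the rest we argue by induction on $\mu(\beta)$. We may use the leading coefficients of $b(h)$ and $\kappa(h)\omega$ in place of those in the statement. Let $c\ne0$, and start with the $h$ for which $b(h)=cx_\beta$.

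Whenever $\ord b(h)=\beta$, the last term of \eqref{eq:kappa} has order at least $p(n+\eps)\ge p\beta$. Hence
\begin{equation}\label{eq:equiv}
\ord\partial b(h)\ge p\beta\iff\ord\kappa(h)\ge p\beta .
\end{equation}
For nonlinear $\beta$ we have $\tau(\beta)-r\ge\mu(\beta)-r\ge p\beta$. So if $\tau(\beta)-r<p\beta$, then $\beta$ is linear, and $\kappa(h)$ has the leading term of $\partial(cx_\beta)$. In this case (1) holds with $P_n$ of degree one.

Now suppose that $\tau(\beta)-r\ge p\beta$, so that Lemma~\ref{l:kappa} applies. If $o(\kappa(h))<\mu(\beta)$, then Lemma~\ref{l:sen} gives $o(\kappa(h))=o(\partial b')=\tau(\beta')$ for some $\beta'\ge\beta$. By Lemma~\ref{l:mu}, we have $\beta'>\beta$ and $\tau(\beta')=\mu(\beta')<\mu(\beta)$. The polynomial attached to $\beta'$ exists by induction, and it is surjective on $k$. We can therefore increase $o(\kappa(h))$ by composing $h$ with a series of greater depth. By \eqref{eq:equiv}, Lemma~\ref{l:kappa} applies to the new $h$. After finitely many repetitions we reach $o(\kappa(h))\ge\mu(\beta)$.

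At that point $o(\partial b')\ge\mu(\beta)$. By Lemmas~\ref{l:sen} and~\ref{l:mu}(3), only the component $cx_\beta$ of $b'$ can contribute to $[\partial b']_{\mu(\beta)}$. Its contribution is $A''c$, where $A''\ne0$ exactly when $\tau(\beta)=\mu(\beta)$. Note that $n=i_j$ means $\beta=p^{j+1}\eps$, and that such a $\beta$ is nonlinear. We obtain
\[[\kappa(h)]_{\mu(\beta)}=\begin{cases}
A''c&\text{if $\beta$ is linear},\\
A''c-(Ac)^p&\text{if $n=i_j$ for some $j$ and $d=0$},\\
-(Ac+A'c^p)^p&\text{if $n=i_j$ for some $j$ and $d=1$},\\
-(Ac)^p&\text{in the remaining cases.}
\end{cases}\]
This proves (1), and it proves (2) in the first and last cases. In the middle cases the polynomial has at most $p$ distinct roots. The same computation applies to $h=f^{ap^j}$ for $0<a<p$, since then $\kappa(h)=0$. These iterates supply all the nonzero roots. \qed

\subsection{Proof of Theorem~\ref{thm:nf} and Corollaries~\ref{c:two} and~\ref{c:moduli}}\label{sec:proofnf}
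For each $n$ and $c$, choose $h_{n,c}$ as in the Main Lemma, taking an iterate of $f$ when $P_n(c)=0$. Every $h\in\cN$ is a convergent composition $h_{1,c_1}\circ h_{2,c_2}\circ\cdots$. By \eqref{eq:min} and the injectivity of $m$,
\begin{equation}\label{eq:D}
D(h)=\min\{m(n):P_n(c_n)\ne0\}.
\end{equation}
In particular $D(h)\notin R$. Also, $D(h)=\infty$ only if $h$ is a limit of iterates of $f$. Depths and leading coefficients are preserved by strict conjugation, so these facts and the Main Lemma hold for every strict conjugate of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:nf}]
Conjugation by $h_{n,c}$ adds $P_n(c)$ to the coefficient of $z^{m(n)+1}$ and does not change lower coefficients. Since $P_n$ is surjective, we can remove the terms $z^{m(n)+1}$ in increasing order of degree. Each $n$ is used once, so the conjugacies converge. This proves existence.

Let $g_1$ and $g_2$ be normal forms of regular series of type $(q,\ell)$, and suppose that $g_1\equiv h\circ g_2\circ h^{-1}$ modulo $z^{N+2}$ with $h\in\cN$. Compute $D(h)$ relative to $g_2$. If $D(h)\le N$, then $g_1$ and $g_2$ differ in degree $D(h)+1$. This is impossible, because $D(h)$ is some $m(n)$. So $g_1\equiv g_2$ modulo $z^{N+2}$. This proves uniqueness and (2).

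For (3), let $\ell$ be the least nonnegative residue of $q$ modulo $p$, so that $e=q-\lfloor q/p\rfloor$. Every series of depth $q$ has $i_1\ge pq+\ell$. Hence being regular of type $(q,\ell)$ is an open condition on a finite jet. For $p\nmid e$ this open set is nonempty, by \cite{Sen69}, \cite[Theorem 2]{NR19} and \cite[Theorem 1]{Nor19}. For $p\mid e$, take $G=E(z^r)$, or $G=z$ if $r=0$. Put $u=z^\eps+z^{\eps+1}$, and define $f$ by $b(f)=u^p$. Then $f$ has depth $q$, and the computation leading to \eqref{eq:ratio} shows that it is regular.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{c:two} and~\ref{c:moduli}]
Write $m+2r=p^jy$, where $y\in2\eps+\Z$ is positive and $v_p(y)=0$. For $j\le1$, the linear indices account for all large $y$. For $j\ge2$, they account for exactly those $y$ that exceed $B=(p+1)\eps-d$. The nonlinear indices account for the numbers $y=px+\delta$ with $x\in\eps+\Z$ and $(\eps-d)/p<x\le\eps-d$. The set of remaining $y$ is independent of $j\geq 2$.

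To count it, note that $2\eps+\Z$ has as many $p$-adic units in $(0,B]$ as it has elements in $(B/p,B]$. Subtracting $\eps$, this is the number of elements of $\eps+\Z$ in $((\eps-d)/p,\,p\eps-d]$. Removing the values of $x$ leaves $(p-1)\eps=e$. Regularity depends only on a finite jet, so the $c_m$ with $m$ large are free. The centralizer was found after \eqref{eq:D}. This proves Corollary~\ref{c:moduli}.

In Corollary~\ref{c:two}, the hypothesis is equivalent to $q=\ell=1$, by \cite[Theorem E]{LRL16}. Then $e=1$ and $r=\eps=1/(p-1)$. For each $j\ge1$ the only remaining value is $y=2\eps$, and $j=0$ contributes only $m=1$. Thus $R=\{1\}\cup\{2i_j:j\ge0\}$. Finally, a unique scaling makes $c_1=1$.
\end{proof}

\section{The $p$-adic residue fixed point index}\label{sec:res}

In this section $p$ is arbitrary, and $\val$ is the valuation of $\bC$ with $\val p=1$. We write $G_K$ for the absolute Galois group of $K$, $\chi_{\rm cyc}$ for the cyclotomic character, and $\mathfrak D$ for the different. We use the following known results.

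\smallskip\noindent\textbf{(W)} \cite{Win80,Win04}, \cite[\S\S2.2, 2.3, 3.3]{Win83}; see also \cite[\S\S2--3]{Kea18}. The field of norms gives a bijection between the conjugacy classes of finite type and the $K_0$-isomorphism classes of pairs $(L/K,\gamma)$. Here $K/K_0$ is finite, $L/K$ is a $\Z_p$-extension, and $\gamma$ is a topological generator of its Galois group. The lower ramification breaks of $L/K$ are the $i_n(f)$. The layers $L_n$, of degree $p^n$ over $K$, have norm compatible uniformizers $\pi_n$ such that, for every lift $F$,
\[\gamma\pi_n\equiv F^{\sigma^{-n}}(\pi_n)\pmod{\pi_n^{r_n}},\qquad r_n=\lceil(p-1)i_n/p\rceil .\]

\noindent\textbf{(M)} \cite{Mar71}; see also \cite[\S2]{Kea06}. With $e=[K:K_0]$, we have $i_j\le ep^{j+1}/(p-1)$ for all $j$, and $i_j-i_{j-1}=ep^j$ for $j>e$. In particular, $i_j-ep^{j+1}/(p-1)$ is bounded in terms of $e$ and $p$.

\smallskip\noindent\textbf{(T)} \cite[\S3]{Tat67}. Let $K$ be finite over $K_0$ or over $\Q_p$. Then $H^1(G_K,\bC)$ is a line over $K$, where $\bC$ now denotes the completed algebraic closure of $K$. A continuous homomorphism $G_K\to\Q_p$ has zero class only if it is unramified.

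\smallskip\noindent\textbf{(A)} \cite{Ax70}. Let $K/K_0$ be finite and $y\in\bC$. If $\val(gy-y)\ge a$ for all $g\in G_K$, then $\val(y-y')\ge a-p/(p-1)^2$ for some $y'\in K$.

\smallskip\noindent\textbf{(F)} \cite{Fon82}. Let $\overline{\mathcal O}$ be the ring of integers of $\overline{K_0}$. The module $\Omega_{\overline{\mathcal O}/W}$ is isomorphic to $\overline{K_0}/\overline{\mathcal O}$. If $\varpi$ is a uniformizer of a finite extension $K/K_0$, the annihilator of $d\varpi$ is generated by $\mathfrak D_{K/K_0}$.

\smallskip
Fix $f$ of finite type, a lift $F$, and the data of (W). Since $\mathcal O_{L_n}=W[\pi_n]$, there is $H\in z^{r_n}W[z]$ such that the family
\[F_t=F^{\sigma^{-n}}+tH\]
satisfies $F_1(\pi_n)=\gamma\pi_n$. We compute the multiplier of the cycle of $\pi_n$ under $F_1$, and we show that $\pi(Z)$ and $\ind(Z)$ hardly change between $t=1$ and $t=0$. From now on $n$ is large, and $O(1)$ denotes a real number bounded independently of $n$ and $t$.

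\subsection{The cycles of the family}
The use of periodic points of a lift to study $f$ goes back to Lubin \cite{Lub95}. Put $s=1/(ep^n)$. Let $\mathbb D$ be the closed disk $\val z\ge s$, and let $w$ be its Gauss valuation. Write $\Psi_{j,t}=F_t^{p^j}(z)-z$.

\begin{lemma}\label{l:family}
Let $\val t\ge-1/2$. If $j<n$ and $\val x=s$, then $\val\Psi_{j,t}(x)=(i_j+1)s$. On $\mathbb D$, the quotient $\Psi_{n,t}/\Psi_{n-1,t}$ is a unit of absolute value one times a monic polynomial $\Pi_t$ of degree $ep^n$. The roots of $\Pi_t$ have valuation $s$, and its coefficients are analytic in $t$.
\end{lemma}

\begin{proof}
The quotient $\Psi_{j,t}/\Psi_{j-1,t}$ is analytic, with constant term $p$. For $t=0$ it lies in $W[[z]]$ and has Weierstrass degree $i_j-i_{j-1}$, so its zeros have valuation $1/(i_j-i_{j-1})$. Hence for $j\le n$, all $i_j+1$ zeros of $\Psi_{j,0}$ in the open unit disk lie in $\mathbb D$. For $j<n$ they have valuation greater than $s$. In particular, $a_j:=w(\Psi_{j,0}/z)=i_js$.

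Put $d_j=w((\Psi_{j,t}-\Psi_{j,0})/z)$, and let $A_t$ be the operator of composition with $F_t$ on analytic functions on $\mathbb D$. Then $a_j$ and $d_j$ are the operator valuations of $A_0^{p^j}-1$ and $A_t^{p^j}-A_0^{p^j}$. If $d_j\ge a_j$, the binomial theorem gives
\[d_{j+1}\ge d_j+\min\{1,(p-1)a_j\}.\]
By (M), for $j<n$ this minimum is $a_{j+1}-a_j+sO(1)$. Also $d_0-a_0\ge1/2-sO(1)$. It follows that $d_j-a_j\ge1/2-nsO(1)>1/4$ for all $j\le n$.

Thus $\Psi_{j,t}$ and $\Psi_{j,0}$ have the same dominant terms on $\mathbb D$, uniformly in $t$. This gives the first claim, and Weierstrass preparation in the variables $(t,z)$ gives $\Pi_t$. Its $ep^n$ roots lie in $\mathbb D$ and their product has valuation $1$, so each has valuation $s$.
\end{proof}

Let $t\in W$, so that $\Pi_t$ is an Eisenstein polynomial. Choose a root $x$, and put $L'=K_0(x)$. The map $x\mapsto F_t(x)$ defines an automorphism $\gamma'$ of $L'$ of order $p^n$. Its fixed field $K'$ has degree $e$ over $K_0$. The roots of $\Pi_t$ therefore form $e$ Galois conjugate cycles. Let $Z$ be the cycle of $x$ and $\lambda$ its multiplier. Write $\Tr$ and $\Nm$ for the trace and norm of $L'/K'$.

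By Lemma~\ref{l:family} and (M),
\[\val\mathfrak D_{L'/K'}=\sum_{j<n}(p^{n-j}-p^{n-j-1})(i_j+1)s=n+O(1).\]
Hence, for $y\in L'$,
\begin{equation}\label{eq:trace}
\val\Tr y\ge\val y+n-O(1),\qquad \val(\Nm(1+y)-1)\ge\val y+n-O(1).
\end{equation}
The second bound is for $\val y\ge2$, and follows from the first by taking logarithms. The valuation of $\mathfrak D_{K'/K_0}$ is bounded in terms of $e$, so
\begin{equation}\label{eq:lambda}
\val(\lambda-1)=\val\Psi_{n,t}'(x)=(i_{n-1}+1)s+\val\mathfrak D_{L'/K_0}=n+O(1).
\end{equation}
The last $O(1)$ is bounded in terms of $e$ and $p$ alone. Put $\nu(Z)=(\lambda-1)/p^n=-1/\ind(Z)$.

\subsection{Variation of the cycles}
The root $x$ is simple, so it is locally an analytic function of $t$. A dot denotes the derivative in $t$.

\begin{lemma}\label{l:var}
For $t\in W$, both $\dot\pi(Z)$ and $\dot\nu(Z)$ have valuation at least $n-O(1)$.
\end{lemma}

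\begin{proof}
Write $\Psi=\Psi_{n,t}$ and $\eta=H/F_t'\in W[[z]]$. Functions are evaluated at $x$. We have $\dot x\in L'$ and
\begin{equation}\label{eq:xdot}
\gamma'\dot x=F_t'\cdot(\dot x+\eta).
\end{equation}
If $\dot x\ne0$, taking norms gives $\lambda\Nm(1+\eta/\dot x)=1$. By \eqref{eq:trace} and \eqref{eq:lambda}, this forces $\val\dot x\ge-O(1)$. The claim for $\pi(Z)$ now follows from $\dot\pi/\pi=\Tr(\dot x/x)$.

Put $B=\Psi''/(\lambda\Psi')$. Differentiating $F_t^{p^n}\circ F_t=F_t\circ F_t^{p^n}$ twice at $x$ gives $F_t''/F_t'=F_t'\,\gamma'B-B$. Together with \eqref{eq:xdot}, this yields
\begin{equation}\label{eq:ldot}
\frac{\dot\lambda}\lambda=\Tr\Big(\eta'+\frac{F_t''}{F_t'}(\eta+\dot x)\Big)=\Tr(\eta'-B\eta).
\end{equation}

Factor $\Psi=PQ$, with $P=\prod_{y\in Z}(z-y)$ and $Q\in\mathcal O_{K'}[[z]]$. Then $Q(x)=\Psi'(x)/P'(x)$ has valuation $O(1)$. The differences of distinct points of $Z$ also have valuation $O(1)$. Hence $\Psi''/\Psi'=P''/P'+2Q'/Q$ has valuation at least $-O(1)$ at $x$. By \eqref{eq:trace} and \eqref{eq:lambda}, replacing $B$ by $\Psi''/\Psi'$ changes \eqref{eq:ldot} by a term of valuation at least $2n-O(1)$. After this replacement we have
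\[\Tr\Big(\eta'-\eta\frac{\Psi''}{\Psi'}\Big)=(\lambda-1)^2\sum_{y\in Z}\Res_y\frac{\eta\,dz}{P^2Q^2}.\]

It remains to bound this sum of residues. Since $\mathcal O_{L'}=\mathcal O_{K'}[x]$, there are an integer $c=O(1)$ and $U,V\in\mathcal O_{K'}[[z]]$ with $UQ=p^c-PV$. Then $QU(p^c+PV)\equiv p^{2c}$ modulo $P^2$. So $p^{4c}$ times our sum is the sum of the residues of $S\,dz/P^2$ for some $S\in\mathcal O_{K'}[[z]]$. The latter sum is a coefficient of the remainder of $S$ upon division by $P^2$, and is therefore integral. Thus $\val\dot\lambda\ge2n-O(1)$.
\end{proof}

\begin{lemma}\label{l:sums}
Fix $0\le a\le e$ and $b\in\{0,1\}$. Let $S(t)=\sum_Z\pi(Z)^a\nu(Z)^b$, where the sum runs over the $e$ cycles formed by the roots of $\Pi_t$. Then $\val(S(1)-S(0))\ge n-O(\log n)$.
\end{lemma}

\begin{proof}
The function $p^{n(b+1)}S(t)$ is the sum, over the roots of $\Pi_t$, of an analytic function of $(t,z)$ bounded by one. By Lemma~\ref{l:family}, it extends analytically to $\val t\ge-1/2$. Writing $S=\sum s_mt^m$, we get $\val s_m\ge m/2-2n$.

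Since $k$ is infinite, the Gauss norm of $S'$ on the unit disk is attained at a point of $W$. Lemma~\ref{l:var} and \eqref{eq:lambda} thus give $\val(ms_m)\ge n-O(1)$. Use this bound for $1\le m\le6n$, and the previous one for $m>6n$.
\end{proof}

\subsection{The multiplier at $t=1$}
Define $\chi\colon G_K\to\Z_p$ by $g|_L=\gamma^{\chi(g)}$. By (T), there are $\vartheta\in K^\times$ and $y\in\bC$ such that
\begin{equation}\label{eq:tate}
\log\chi_{\rm cyc}(g)=\vartheta\chi(g)+gy-y\qquad(g\in G_K),
\end{equation}
and $\vartheta$ is unique. The Galois orbit of $\pi_n$ over $K$ is a cycle $Z^*$ of $F_1$. It consists of roots of $\Pi_1$, and $\pi(Z^*)=\pi_0$.

\begin{lemma}\label{l:weight}
We have $\val(\nu(Z^*)-\vartheta)\ge n-O(1)$.
\end{lemma}

\begin{proof}
Choose an algebraic $y_0$ with $\val(y-y_0)\ge2$, and put $U=\exp(y-y_0)$. Exponentiating \eqref{eq:tate}, we find a finite extension $K_1/K$, independent of $n$, such that $\chi_{\rm cyc}(g)=\exp(\vartheta\chi(g))\,gU/U$ for all $g\in G_{K_1}$.

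By (F), we can write $d\pi_n=u\dlog\zeta$, where $\zeta$ is a root of unity of order $p^{n+O(1)}$ and $\val u=O(1)$. Let $g\in G_{K_1}$, and let $a\ge0$ be an integer congruent to $\chi(g)$ modulo $p^n$. Then $g\pi_n=F_1^a(\pi_n)$. Taking differentials and putting $u_1=uU$, we get
\begin{equation}\label{eq:omega}
(F_1^a)'(\pi_n)\equiv\exp(\vartheta\chi(g))\,\frac{gu_1}{u_1}\pmod{p^{n-O(1)}}.
\end{equation}
For $g\in G_{K_1L_n}$ we may take $a=0$, so $gu_1\equiv u_1$ to the same precision. By (A), we may assume in \eqref{eq:omega} that $u_1\in K_1L_n$.

Write $\chi(G_{K_1})=p^c\Z_p$, and choose $g\in G_{K_1}$ with $\chi(g)=a=p^c$. It generates the Galois group of $K_1L_n/K_1$, which has order $p^{n-c}$. The different of this extension has valuation $n+O(1)$, so \eqref{eq:trace} holds for it. Taking the norm of \eqref{eq:omega} and using the chain rule gives
\[\lambda\equiv\exp(p^n\vartheta)\pmod{p^{2n-O(1)}},\]
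which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:res} and Corollary~\ref{c:range}}\label{sec:proofres}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Part (1) is the case $t=0$ of Lemma~\ref{l:family}, its proof, and \eqref{eq:lambda}. By Lemmas~\ref{l:sums} and~\ref{l:weight}, the cycles of $F^{\sigma^{-n}}$ of period $p^n$ satisfy
\[\sum_Z\pi(Z)^a\nu(Z)^b\longrightarrow\Tr_{K/K_0}(\pi_0^a\vartheta^b)\qquad(0\le a\le e,\ b=0,1).\]
The case $b=0$ shows that the numbers $\pi(Z)$, suitably ordered, converge to the $e$ distinct conjugates of $\pi_0$. The case $b=1$ and the invertibility of the Vandermonde matrix then show that the $\nu(Z)$ converge to the corresponding conjugates of $\vartheta$. So the possible limits $(\pi,\rho)$ are exactly the conjugates of $(\pi_0,-1/\vartheta)$. Since $K=K_0(\pi_0)$, this proves (2). By (W), it also shows that conjugate series have isomorphic pairs.

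By \eqref{eq:tate}, in $H^1(G_K,\bC)$ we have
\begin{equation}\label{eq:class}
[\chi]=-\rho\,[\log\chi_{\rm cyc}].
\end{equation}
Suppose that two series have isomorphic pairs, and identify their fields accordingly. Their characters $\chi$ then have the same class. As $k$ is algebraically closed, $G_K$ has no nonzero unramified character, so the two characters are equal by (T). By (W), the series are conjugate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:range}]
Fix $K$. Formula \eqref{eq:class} defines an injective $\Q_p$-linear map $\rho\colon\Hom(G_K,\Q_p)\to K$. Each nonzero character has exactly one multiple by a power of $p$ with image $\Z_p$. It therefore suffices to show that $\rho$ is onto.

Let $K_1\subset K$ be finite over $\Q_p$, with $K=K_1K_0$. By local class field theory, $\Hom(G_{K_1},\Q_p)$ has dimension $[K_1:\Q_p]+1$, and its unramified characters form a line. By (T) and a count of dimensions, the image of $\rho$ contains $K_1$. It thus contains the dense subfield of elements of $K$ that are algebraic over $\Q_p$.

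By \eqref{eq:lambda}, there is $c$ such that $|\val\rho(\chi)|\le c$ whenever $\chi$ has image $\Z_p$. Hence $\rho$ is continuous on $\Hom(G_K,\Z_p)$ for the $p$-adic topology, and every algebraic element of valuation at least $c$ comes from a $\Z_p$-valued character. Any element of $K$ of valuation at least $c$ is a sum $\sum_{i\ge0}p^i\rho(\chi_i)$ formed from such elements. It is then the image of $\sum_i p^i\chi_i$. By linearity, $\rho$ is onto.
\end{proof}

\end{document}
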